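\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\theenumi}{\roman{enumi}}

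\begin{document}

\title[Heights, modular resonance, and Milnor fibers]{Milnor fibers of
arrangements of bounded height: from measured nets to modular resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and Suciu conjectured a combinatorial formula for the monodromy
action on the first homology of the Milnor fiber of a complex hyperplane
arrangement. We prove their conjecture at all odd primes, apart from
finitely many combinatorial types below any given height. The height of
a combinatorial type is the infimum of the average Weil heights of its
algebraic realizations. No condition is placed on multiplicities, or on
the degree of the field of definition. Outside the finite exceptional set,
all eigenvalues have order at most $4$, and a primitive cube root of unity
occurs with multiplicity $\beta_3$. For an odd number of hyperplanes, this
determines the algebraic monodromy. The main step is an incidence theorem:
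$n$ algebraic points of bounded average height in the projective plane
span $o(n^2)$ lines with five or more points. We deduce it from the
non-existence of a measure-theoretic analogue of a $5$-net.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{The algebraic monodromy}
Let $\A$ be a central arrangement of $n$ hyperplanes in $\C^{\ell}$, with
reduced equation $Q=0$. Multiplication by $e^{2\pi i/n}$ acts on the Milnor
fiber $F=\{Q=1\}$. The characteristic polynomial of this action on
$H_1(F,\C)$ has the form
\[
\Delta_{\A}(t)=(t-1)^{n-1}\prod_{1<d\mid n}\Phi_d(t)^{e_d(\A)},
\]
where $\Phi_d$ is the $d$-th cyclotomic polynomial. We put $e_d(\A)=0$
when $d\nmid n$.

\begin{problem}
\label{prob:main}
Compute the exponents $e_d(\A)$ from the intersection lattice $L(\A)$,
or show that this cannot be done.
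\end{problem}

We assume throughout that $\A$ has rank at least $3$. A generic section
preserves both $\Delta_{\A}$ and the poset $L_{\le 2}(\A)$ of flats of
codimension at most $2$. We may therefore treat $\A$ as an arrangement of
lines in $\CP^2$, not all through one point.

\subsection{The Papadima--Suciu conjecture}
For each prime $p$, the poset $L_{\le 2}(\A)$ determines an Aomoto--Betti
number $\beta_p(\A)$, whose definition we recall in \S\ref{sect:res}.
By \cite{CO} and \cite[Theorem 11.3]{PS10},
\begin{equation}
\label{eq:modular}
e_{p^s}(\A)\le \beta_p(\A)\quad\text{for all $s\ge 1$}.
\end{equation}
Papadima and Suciu \cite{PS} solved Problem \ref{prob:main} for line
arrangements with only double and triple points, and conjectured a general
answer. At odd primes, their conjecture says that
\begin{equation}
\label{eq:conj}
e_3(\A)=\beta_3(\A),\qquad e_{p^s}(\A)=0 \ \text{ for } p^s\ge 5 .
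\end{equation}
They proved the first equality in the absence of points of multiplicity
$6,9,12,\dots$, and remarked that no example with $\beta_p\ne 0$ and
$p\ge 5$ is known. At the prime $2$ they predicted that
$e_2=e_4=\beta_2$. That prediction was disproved by Yoshinaga \cite{Yo}.

The strongest general result towards \eqref{eq:conj} is due to Xie, Yu,
and Zheng \cite[Theorem 4.2]{XYZ}. For every arrangement of non-concurrent
lines, they prove that
\begin{equation}
\label{eq:xyz}
e_d(\A)=0\quad\text{for all $d\ge 6$}.
\end{equation}
They also show that $e_5=0$ for real arrangements. Over $\C$, this leaves
two assertions of \eqref{eq:conj} unsettled: $e_5=0$ and $e_3=\beta_3$.

\subsection{Heights}
We show that the possible counterexamples to both assertions have a
finiteness property of Northcott type. Write $\hgt(x)$ for the absolute
logarithmic Weil height of $x\in\PP^2(\Qb)$. The height of a line is that
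of its vector of coefficients. Define
\[
\hgt(\A)=\inf_{\A'}\ \frac{1}{n}\sum_{H\in\A'}\hgt(H),
\]
where $\A'$ runs over the line arrangements defined over $\Qb$ for which
$L_{\le 2}(\A')\cong L_{\le 2}(\A)$. Such arrangements exist, by the
Nullstellensatz. Thus $\hgt(\A)$ is a finite, combinatorial invariant of
every complex arrangement.

\begin{theorem}
\label{thm:main}
For each $B\ge 0$ there is an integer $n_0(B)$ with the following property.
Let $\A$ be an arrangement of rank at least $3$, with $n\ge n_0(B)$
hyperplanes and $\hgt(\A)\le B$. Then:
\begin{enumerate}
\item \label{m1} $\beta_p(\A)=0$, for all primes $p\ge 5$.
\item \label{m2} $e_d(\A)=0$, for all $d\ge 5$.
\item \label{m3} $e_3(\A)=\beta_3(\A)$.
\item \label{m4} If $n$ is odd, then
$\Delta_{\A}(t)=(t-1)^{n-1}(t^2+t+1)^{\beta_3(\A)}$.
\end{enumerate}
\end{theorem}

Since degrees over $\Q$ are not bounded, the theorem applies to infinitely
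many combinatorial types, already for $B=0$. For instance, if all
coefficients are sums of at most $s$ roots of unity, then
$\hgt(\A)\le\log s$. The same holds if they are algebraic integers whose
conjugates all have modulus at most $s$. The arrangements dual to sets of
torsion points on a fixed smooth cubic over $\Qb$ also have bounded height.

Part \eqref{m3} comes from a more geometric statement. Given a function
$\tau\colon\A\to\FF_3$, let $Q_c$ be the product of the equations of the
lines in $\tau^{-1}(c)$.

\begin{theorem}
\label{thm:pencil}
Let $\A$ be a line arrangement as in Theorem \ref{thm:main}. For every
non-constant $\FF_3$-cocycle $\tau$ on $\A$, there are non-zero forms
$G_0,G_1,G_2$ such that
\begin{equation}
\label{eq:pencil}
Q_0G_0^3+Q_1G_1^3+Q_2G_2^3=0 .
\end{equation}
\end{theorem}

\subsection{Five-point lines and measured nets}
Heights enter the proof through the following result.

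\begin{theorem}
\label{thm:five}
Fix $B,\delta>0$. If $n$ is sufficiently large, and $P\subset\PP^2(\Qb)$
is a set of $n$ points of average height at most $B$, then fewer than
$\delta n^2$ lines contain five or more points of $P$.
\end{theorem}

The height bound cannot be dropped here, as the square grid shows. Nor can
five be replaced by three, as shown by the monomial arrangements.

To prove Theorem \ref{thm:five}, we extract a limiting object from the
Galois conjugates of a sequence of counterexamples. A \emph{measured
$k$-net} is a random tuple $(x_0;x_1,\dots,x_k)$, consisting of a line
$x_0\subset\CP^2$ and $k$ points on that line, such that the points are
pairwise independent and none of $x_0,\dots,x_k$ has an atom. If atoms were
allowed, a uniformly chosen line of a dual $k$-net would give such a tuple.

\begin{theorem}
\label{thm:nets}
Measured $k$-nets exist if and only if $k\le 4$.
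\end{theorem}

\subsection{Discussion}
Theorem \ref{thm:nets} is a continuous counterpart of the bound $k\le 4$
for ordinary nets, due to Stipins and Yuzvinsky; see \cite{Yu}. Our proof
uses isotropic position, in the sense of Forster \cite{Fo}. This tool was
applied to dense collinearity structures by Dvir, Saraf, and Wigderson
\cite{DSW}. Its combination with the frame potential inequality appears in
the work of de Borbon and Panov \cite{dBP} on Hirzebruch-type inequalities.

Theorem \ref{thm:five} is related to Erd\H{o}s's problem on four-point
lines. For recent progress on real point sets with boundedly many points
on a line, see \cite{CT}. Our sets are complex and may have many collinear
points, and we do not use that work. We use instead the weak regularity
lemma of Frieze and Kannan \cite{FK}, iterated in the manner of
\cite{AFKS}.

Identities such as \eqref{eq:pencil} generalize the pencils attached to
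multinets by Falk and Yuzvinsky \cite{FY}. They are quasi-toric relations,
whose link with Alexander polynomials is due to Cogolludo-Agust\'in and
Libgober \cite{CL}. What we add is a way of producing them from cocycles.
The interpolation step resembles the low-degree test of Polishchuk and
Spielman \cite{PoS}, and one special case uses the familiar argument on
approximate subgroups that goes back to Fournier \cite{Fou}.

\subsection{Conclusion}
We do not settle Problem \ref{prob:main} in full. The height bound remains
a hypothesis of Theorem \ref{thm:main}, and the proof gives no explicit
value of $n_0(B)$. Moreover, we obtain no information on $e_2$ and $e_4$.
The reason is that cocycles modulo $2$ may be supported by quadruple points,
and measured $4$-nets do exist.

\subsection{Organization of the paper}
Theorem \ref{thm:nets} is proved in \S\ref{sect:nets}, and Theorem
\ref{thm:five} in \S\ref{sect:heights}. In \S\ref{sect:res} we study
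cocycles on arrangements with few points of multiplicity at least five, and
treat the primes $p\ge 5$. After a lemma on plane curves in
\S\ref{sect:cubes}, we construct the relation \eqref{eq:pencil} in
\S\ref{sect:pencils}. We return to the Milnor fiber in \S\ref{sect:milnor},
where Theorems \ref{thm:main} and \ref{thm:pencil} are proved.

\section{Measured nets}
\label{sect:nets}

In this section we prove Theorem \ref{thm:nets}. For $x\in\CP^2$, let
$\Pi_x$ be the orthogonal projection of $\C^3$ onto the corresponding
one-dimensional subspace.

\subsection{Isotropic position}
The next lemma is standard. We include the short proof.

\begin{lemma}
\label{lem:iso}
Let $\nu$ be a probability measure on $\CP^2$ that gives mass at most $1/5$
to each line. There is then $g\in\SL_3(\C)$ such that
$\int\Pi_{gx}\,d\nu(x)=\frac13 I$.
\end{lemma}

\begin{proof}
Represent points by unit vectors $v$, and put
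$\Psi(g)=\int\log\|gv\|\,d\nu$. By compactness of the space of lines, there
is $\varepsilon\in(0,1)$ such that $\nu\{\abs{\xi(v)}<\varepsilon\}\le 1/4$
for every unit covector $\xi$. Let $s\ge1$ be the largest singular value of
$g$. Then $\|gv\|\ge\varepsilon s$ on a set of measure at least $3/4$, while
$\|gv\|\ge s^{-2}$ everywhere. Hence
$\Psi(g)\ge\log\varepsilon+\frac14\log s$, and so $\Psi$ attains its minimum
on $\SL_3(\C)$, say at $g$.

Differentiating $\Psi(e^{tA}g)$ at $t=0$ gives
$\int\tr(A\Pi_{gx})\,d\nu=0$, for every traceless Hermitian matrix $A$.
Thus $\int\Pi_{gx}\,d\nu$ is a scalar matrix, and its trace is $1$.
\end{proof}

\subsection{Five classes and four classes}

\begin{prop}
\label{prop:no5}
There is no measured $5$-net.
\end{prop}

\begin{proof}
Suppose there is one, and let $\nu_a$ be the law of $x_a$, for
$1\le a\le 5$. The five points are almost surely distinct. Hence, for every
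line $L$ and all $a\ne b$,
\[
\nu_a(L)\,\nu_b(L)=\Pr(x_a,x_b\in L)\le\Pr(x_0=L)=0 .
\]
So Lemma \ref{lem:iso} applies to $\nu=\frac15\sum\nu_a$. After a projective
transformation, the matrices $S_a=\EE\,\Pi_{x_a}$ satisfy
$\sum_a S_a=\frac53 I$. Each $S_a$ is Hermitian of trace $1$, and so
$\tr S_a^2\ge 1/3$.

Put $T=\sum_a\Pi_{x_a}$. Pairwise independence gives
\[
\EE\tr T^2=5+\sum_{a\ne b}\tr S_aS_b
=5+\frac{25}{3}-\sum_a\tr S_a^2\le\frac{35}{3}.
\]
But the five points are collinear, so $T$ is a Hermitian matrix of trace $5$
and rank at most $2$. Therefore $\tr T^2\ge 25/2>35/3$, a contradiction.
\end{proof}

\begin{example}
\label{ex:four}
Choose $(t_1,t_2,t_3)$ uniformly in the simplex $t_i\ge0$, $\sum t_i=1$.
Let $J_1,J_2,J_3$ be the Pauli matrices, and take a unit vector
$v\in\C^2\subset\C^3$ with $\langle J_iv,v\rangle=\sqrt{t_i}$. Apply an
independent, Haar-distributed element of $U(3)$ to the four collinear points
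$v,J_1v,J_2v,J_3v$.

For any two of the resulting points $x,y$, the number $\tr\Pi_x\Pi_y$ is one
of the $t_i$, and thus has density $2(1-t)$ on $[0,1]$. The same is true of
two independent, uniformly distributed points of $\CP^2$. Since
$\tr\Pi_x\Pi_y$ classifies the $U(3)$-orbits of pairs, our four points are
uniformly distributed and pairwise independent. Together with the line that
they span, they form a measured $4$-net.
\end{example}

Forgetting a point of a measured net leaves a measured net. So Proposition
\ref{prop:no5} and Example \ref{ex:four} prove Theorem \ref{thm:nets}.

\section{Heights and five-point lines}
\label{sect:heights}

We now prove Theorem \ref{thm:five}. A regularity argument will supply
pairwise independence, and the product formula will exclude atoms.

\subsection{Two tools}
For $x,y\in\CP^2$, put $d(x,y)=\|x\wedge y\|/(\|x\|\,\|y\|)\in[0,1]$. We use
the same notation in the dual plane. Given a number field $K$, we write
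$\EE_\sigma$ for the average over all embeddings $\sigma\colon K\to\C$. The
first tool is Liouville's inequality.

\begin{lemma}
\label{lem:liouville}
For distinct points $x,y\in\PP^2(K)$,
\[
\EE_\sigma\log\frac{1}{d(\sigma x,\sigma y)}\le\hgt(x)+\hgt(y)+\log 3 .
\]
\end{lemma}

\begin{proof}
Let $w$ be a non-zero coordinate of $x\wedge y$, and let $\|\cdot\|_v$ be the
maximum norm at a place $v$. At finite places,
$\abs{w}_v\le\|x\|_v\|y\|_v$. At the place given by $\sigma$, we have
$\abs{w}_v\le 3\,d(\sigma x,\sigma y)\|x\|_v\|y\|_v$. Now apply the product
formula to $w$.
\end{proof}

The second tool is the weak regularity lemma, in its form for several
matrices at once. For a function $u$ on a finite set $P$ and a partition
$\cP$ of $P$, let $u_{\cP}$ be the function obtained by averaging $u$ over
each part.

\begin{lemma}[\cite{FK}]
\label{lem:fk}
For all $\varepsilon>0$ and $r\ge1$ there is $N$ with the following property.
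Given a partition $\cP$ of an $n$-element set $P$ and functions
$M_1,\dots,M_r\colon P\times P\to[0,1]$, there is a refinement $\cP'$ of
$\cP$, with at most $N\abs{\cP}$ parts, such that
\[
\Big|\sum_{x,y\in P}M_i(x,y)\big(u(x)v(y)-u_{\cP'}(x)v_{\cP'}(y)\big)\Big|
\le\varepsilon n^2
\]
for all $i$ and all $u,v\colon P\to[-1,1]$.
\end{lemma}

\subsection{Approximate measured nets}
Let $\Omega$ be the compact space of tuples $(x_0;x_1,\dots,x_5)$ formed by a
line in $\CP^2$ and five points on it. For a probability measure $\mu$ on
$\Omega$, define the truncated energy
\[
I_k(\mu)=\iint\sum_{a=0}^{5}
\min\Big\{k,\ \log\frac{1}{d(x_a,x'_a)}\Big\}\,d\mu(x)\,d\mu(x').
\]
Fix a sequence $f_1=1,f_2,f_3,\dots$ that is uniformly dense among the
continuous functions $\CP^2\to[-1,1]$.

\begin{prop}
\label{prop:approx}
Suppose that Theorem \ref{thm:five} fails for some $B$ and $\delta$. There
is then a constant $C$ such that, for every $k\ge1$, one can find a
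probability measure $\mu_k$ on $\Omega$ and numbers
$\alpha_{a,i}\in[-1,1]$, with $\alpha_{a,1}=1$, for which
$I_k(\mu_k)\le C$ and
\begin{equation}
\label{eq:approx}
\sum_{1\le a<b\le5}\ \sum_{i,j\le k}
\Big|\int f_i(x_a)f_j(x_b)\,d\mu_k-\alpha_{a,i}\alpha_{b,j}\Big|
\le\frac1k .
\end{equation}
\end{prop}

\begin{proof}
Put $\delta'=\delta/2$ and $B'=B/\delta'$. Fix $k$, and set
$\varepsilon=\delta'/(90k^3)$. Let $P\subset\PP^2(K)$ be a counterexample of
size $n$, where $K$ is a number field and $n$ is large in terms of $k$ and
$\delta$.

At most $\delta' n$ points of $P$ have height greater than $B'$, and each
lies on fewer than $n$ lines spanned by $P$. So at least $\delta'n^2$ lines
contain five points of $P$ of height at most $B'$. Choose an ordered
quintuple of such points on each of these lines. This gives a set $\cT$ of
at least $\delta'n^2$ tuples $(x_0;x_1,\dots,x_5)$. A tuple of $\cT$ is
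determined by its line, and hence by any two of its points. Note that
$\hgt(x_0)\le 2B'+\log2$.

\smallskip
\emph{Step 1: choice of a partition.}
Start with $\cP_0=\{P\}$, and suppose $\cP_s$ has been defined. For
$\bC=(C_1,\dots,C_5)\in\cP_s^5$, let $\cT_{\bC}$ be the set of tuples in
$\cT$ with $x_a\in C_a$ for $1\le a\le5$. For $1\le a<b\le 5$, let
$M_{\bC,a,b}$ be the indicator function of the set of pairs $(x_a,x_b)$
coming from $\cT_{\bC}$. Define $\cP_{s+1}$ by applying Lemma \ref{lem:fk}
to all these functions, with error $\varepsilon\abs{\cP_s}^{-5}$. Then
$\abs{\cP_s}$ is bounded in terms of $s$ and $\varepsilon$ alone.

Give $P$ the uniform probability measure. The numbers
\[
\EE_\sigma\sum_{i\le k}\|(f_i\circ\sigma)_{\cP_s}\|_2^2
\]
lie in $[0,k]$ and do not decrease with $s$. Hence one of their increments,
with $s\le k/\varepsilon^2$, is at most $\varepsilon^2$. Fix this $s$. By
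orthogonality and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:increment}
\EE_\sigma\|(f_i\circ\sigma)_{\cP_{s+1}}-(f_i\circ\sigma)_{\cP_s}\|_1
\le\varepsilon\qquad(i\le k).
\end{equation}

Now choose $\sigma$ uniformly, and independently choose $\bC\in\cP_s^5$ with
probability $\abs{\cT_{\bC}}/\abs{\cT}$. Let $\mu$ be the uniform measure on
$\sigma(\cT_{\bC})\subset\Omega$, and let $\alpha_{a,i}$ be the mean of
$f_i\circ\sigma$ over $C_a$.

\smallskip
\emph{Step 2: independence.}
Fix $a<b$ and $i,j\le k$, and write $u=f_i\circ\sigma$ and
$v=f_j\circ\sigma$. By the choice of $\cP_{s+1}$,
\[
\frac{1}{\abs{\cT}}\sum_{\bC}\Big|\sum_{x\in\cT_{\bC}}
\big(u(x_a)v(x_b)-u_{\cP_{s+1}}(x_a)v_{\cP_{s+1}}(x_b)\big)\Big|
\le\frac{\varepsilon}{\delta'} .
\]
A given point occupies a given position in at most $n$ tuples. So
\eqref{eq:increment} implies that
\[
\EE_\sigma\frac{1}{\abs{\cT}}\sum_{x\in\cT}
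\big|u_{\cP_{s+1}}(x_a)v_{\cP_{s+1}}(x_b)-u_{\cP_s}(x_a)v_{\cP_s}(x_b)\big|
\le\frac{2\varepsilon}{\delta'} .
\]
On $\cT_{\bC}$, the last product equals $\alpha_{a,i}\alpha_{b,j}$. Hence the
left side of \eqref{eq:approx}, formed with $\mu$, has expectation at most
$30k^2\varepsilon/\delta'=1/(3k)$.

\smallskip
\emph{Step 3: energy.}
Given $\bC$, choose $x,x'\in\cT_{\bC}$ independently and uniformly. At most
$5n$ tuples agree with $x$ in some position. Thus the probability that
$x_a=x'_a$ for some $0\le a\le5$ is at most
$5\abs{\cP_s}^5/(\delta'n)$. For large $n$, this event contributes at most
$1$ to $\EE\,I_k(\mu)$. Outside this event, Lemma \ref{lem:liouville}
applies in each of the six positions, because $\sigma$ is independent of
$(x,x')$. Therefore
\[
\EE\,I_k(\mu)\le C_0:=6(4B'+\log 12)+1 .
\]

By Markov's inequality, some choice of $(\sigma,\bC)$ satisfies both
\eqref{eq:approx} and $I_k(\mu)\le 3C_0$.
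\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Suppose the theorem fails, and let $\mu$ be a weak limit point of the
measures $\mu_k$ from Proposition \ref{prop:approx}. Since $f_1=1$ and
$\alpha_{a,1}=1$, inequality \eqref{eq:approx} yields
\[
\int f_i(x_a)f_j(x_b)\,d\mu=\int f_i(x_a)\,d\mu\cdot\int f_j(x_b)\,d\mu
\]
for all $i,j$ and $1\le a<b\le5$. So the five points are pairwise independent
under $\mu$.

The integrand defining $I_j$ is continuous, and $I_j\le I_k$ for $j\le k$.
Hence $I_j(\mu)\le C$ for every $j$. An atom of mass $\theta$ in one of the
six coordinates would give $I_j(\mu)\ge j\theta^2$, so there are no such
atoms. Thus $\mu$ is the law of a measured $5$-net, contrary to Proposition
\ref{prop:no5}.
\end{proof}

\section{Modular resonance in large arrangements}
\label{sect:res}

From here on, heights are used only through Theorem \ref{thm:five}. We set
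up the asymptotic framework, and then show that there is no resonance modulo
primes $p\ge5$.

\subsection{Cocycles as colorings}
Let $m(q)$ be the number of lines of $\A$ through a point $q$. A function
$\tau\colon\A\to\FF_p$ is a \emph{cocycle} if, at each intersection point
$q$,
\[
\begin{cases}
\sum_{H\ni q}\tau(H)=0 &\text{when $p\mid m(q)$},\\
\text{$\tau$ is constant on the lines through $q$}&\text{when $p\nmid m(q)$}.
\end{cases}
\]
The cocycles form a vector space containing the constants. Its dimension is
$\beta_p(\A)+1$; see \cite[Lemma 3.1]{PS}.

We call $\tau(H)$ the \emph{color} of $H$. A point is \emph{mixed} if it lies
on lines of different colors. At a mixed point $q$ we have $p\mid m(q)$, and
$\sum_{H\ni q}(\tau(H)-c)=0$ for every $c\in\FF_p$. Consequently,
\begin{equation}
\label{eq:two}
\text{for each $c$, a mixed point lies on at least two lines of color
$\ne c$.}
\end{equation}

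\subsection{Sparse sequences}
A \emph{sparse sequence} is a sequence of triples $(\A,p,\tau)$ with
$n=\abs{\A}\to\infty$, where $\A$ is an arrangement of non-concurrent lines
with $o(n^2)$ points of multiplicity at least $5$, $p$ is an odd prime, and
$\tau$ is a non-constant $\FF_p$-cocycle on $\A$.

We pass to subsequences freely. We write $u\gg n$ if $\liminf u/n>0$, and
\emph{almost all} means all but $o(n)$. Error terms attached to lines are
uniform in the line.

We use the complex Szemer\'edi--Trotter theorem of T\'oth \cite{To} and Zahl
\cite{Za}: $M$ points and $N$ lines in $\CP^2$ have
\begin{equation}
\label{eq:st}
O(M^{2/3}N^{2/3}+M+N)
\end{equation}
incidences. In particular, $\A$ has $O(n^2/r^3+n/r)$ points of multiplicity
at least $r$, for $r\ge2$.

\begin{lemma}
\label{lem:squares}
Let $\Sigma$ be a set of $o(n^2)$ points, whose largest multiplicity $m$ is
$o(n)$. Then $\sum_{q\in\Sigma}m(q)^2=o(n^2)$.
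\end{lemma}

\begin{proof}
For any fixed $r\ge2$, summing over dyadic ranges of multiplicities gives the
bound $r^2\abs{\Sigma}+O(n^2/r+nm)$. Let $n\to\infty$, and then
$r\to\infty$.
\end{proof}

Call a point \emph{heavy} if its multiplicity is at least $n^{3/4}$. There
are $O(n^{1/4})$ heavy points, so only $O(n^{1/2})$ lines contain two of
them. For $H\in\A$, let $s(H)$ be the sum of $m(q)$ over the non-heavy points
$q\in H$ with $m(q)\ge5$. In a sparse sequence, $\sum_Hs(H)=o(n^2)$, by Lemma
\ref{lem:squares}. So we may fix a sequence $\eta\to0$ such that
$s(H)\le\eta n$ for almost all $H$.

We say that $H$ is \emph{regular} if $s(H)\le\eta n$ and $H$ contains at most
one heavy point. Almost all lines are regular.

\begin{lemma}
\label{lem:nondeg}
There is no sparse sequence in which almost all lines have the same color.
There is also none in which almost all lines pass through one point.
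\end{lemma}

\begin{proof}
Suppose all but $k=o(n)$ lines have color $c$. Call those $k\ge1$ lines
minor, and the others major. Let $\Sigma$ be the set of points where a major
line meets a minor one. For $q\in\Sigma$, let $u_q$ and $v_q$ be the numbers
of major and minor lines through $q$. By \eqref{eq:two}, $v_q\ge2$. Hence
$\abs{\Sigma}\le k^2$ and $\sum v_q^2\le2k^2$. Since $\sum u_qv_q=(n-k)k$,
the Cauchy--Schwarz inequality gives $\sum u_q^2\ge(n-k)^2/2$.

Fix $q\in\Sigma$. Some minor line $H$ misses $q$: otherwise, a line missing
$q$ would be major, and would contain a point with $v=1$. The major lines
through $q$ meet $H$ in distinct points, and each of these lies on another
minor line. Thus $u_q\le k$, and so $m(q)\le2k$. Lemma \ref{lem:squares} now
gives $\sum u_q^2=o(n^2)$, a contradiction.

Next, suppose $n-m(q)=o(n)$. Take a line $H$ missing $q$, of color $c$. Each
line through $q$ of color other than $c$ meets $H$ in a mixed point. By
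\eqref{eq:two}, that point lies on a third line, which misses $q$. These
third lines are distinct. Hence almost all lines have color $c$, which we
have just excluded.
\end{proof}

\subsection{The primes $p\ge5$}

\begin{prop}
\label{prop:p5}
There is no sparse sequence with $p\ge5$.
\end{prop}

\begin{proof}
In such a sequence, all mixed points have multiplicity at least $5$. Take a
regular line $H$, of color $c$. By Lemma \ref{lem:nondeg}, there are $\gg n$
lines of other colors. By regularity, $H$ has a heavy point $q$, and almost
all of those lines pass through $q$.

Choose a regular line $H'$ among the lines through $q$ of color other than
$c$. Its only heavy point is $q$. The same reasoning, applied to $H'$, shows
that almost all lines of color $c$ pass through $q$. This contradicts Lemma
\ref{lem:nondeg}.
\end{proof}

\section{Functions that are cubes on many lines}
\label{sect:cubes}

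A non-zero homogeneous rational function, on the plane or on a line, is a
cube precisely when all its orders of vanishing are divisible by $3$. In this
section we show that a number of lines linear in the degree suffices to test
for this property.

\begin{lemma}
\label{lem:cube}
There is an absolute constant $\kappa$ with the following property. Let
$\phi$ be a non-zero homogeneous rational function on $\C^3$ that is not a
cube. Let $C\subset\CP^2$ be the union of the irreducible curves along which
the order of $\phi$ is not divisible by $3$, and put $d=\deg C$. Let
$\mathcal L$ be the set of lines on which $\phi$ restricts to a non-zero
cube. Then one of the following holds.
\begin{enumerate}
\item \label{c1} $\abs{\mathcal L}\le\kappa d$.
\item \label{c2} $C$ is a union of lines through a point, and every line of
$\mathcal L$ passes through that point.
\end{enumerate}
\end{lemma}

\begin{proof}
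At a smooth point of $C$, the intersection multiplicity of $C$ with a line of
$\mathcal L$ is divisible by $3$. In particular, such a line never meets $C$
with multiplicity $1$. If $C$ is a union of concurrent lines, this gives
\eqref{c2}. Assume that it is not.

\smallskip
\emph{Step 1: at most $5d$ lines of $\mathcal L$ pass through any point.}
Take the point to be $(0:0:1)$, and write the equation of $C$ as
$f=\sum_{i\le e}c_i(x,y)z^i$, with $c_e\ne0$. By assumption, $e\ge1$. As $C$
is reduced, the resultant of $f$ and $\partial_zf$ with respect to $z$ is a
non-zero binary form, of degree at most $2de$.

At most $d$ lines through the point correspond to zeros of $c_e$. On any
other line of $\mathcal L$ through the point, all roots of $f$ are multiple.
The Sylvester matrix then has corank at least $e/2$, so the resultant
vanishes to order at least $e/2$. There are at most $4d$ such lines.

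\smallskip
\emph{Step 2: tangencies.}
Let $\mu_q$ be the multiplicity of $C$ at a singular point $q$. Since
$\sum\mu_q(\mu_q-1)\le d(d-1)$, we have $\sum\mu_q\le d^2$ and
$\sum\mu_q^2\le2d^2$.

For a local branch of a non-linear component of $C$, let $a$ be its
multiplicity and $b>a$ its order of contact with its tangent line. On a
component of degree $d_i$ and geometric genus $g_i$, Pl\"ucker's formula
gives $\sum(a+b-3)=3d_i+6g_i-6\le3d_i^2$.

For $H\in\mathcal L$, write $d=\sum_{q\in H}\mu_q+t(H)$, where the sum is
over singular points of $C$. The number $t(H)$ collects contributions from
the branches tangent to $H$. A branch at a smooth point of $C$ has $b\ge3$,
and contributes $b\le3(a+b-3)$. A branch at a singular point contributes
$b-a\le(a+b-3)+1$. Each branch has only one tangent, and so
$\sum_Ht(H)\le10d^2$. Thus all but $20d$ lines of $\mathcal L$ satisfy
\begin{equation}
\label{eq:half}
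\sum_{q\in H}\mu_q\ge d/2 .
\end{equation}

\smallskip
\emph{Step 3: singular points.}
Fix $\theta>0$. At most $2/\theta^2$ singular points have
$\mu_q\ge\theta d$. By Step 1, at most $10d/\theta^2$ lines of $\mathcal L$
pass through one of them. Consider any $N$ other lines of $\mathcal L$ that
satisfy \eqref{eq:half}.

There are at most $2d^2/4^j$ singular points with $2^j\le\mu_q<2^{j+1}$.
Applying \eqref{eq:st} to each such range with $2^j\le\theta d$, we get
\[
Nd/2\le C_1\big(d^{4/3}N^{2/3}+d^2+\theta dN\big),
\]
where $C_1$ is an absolute constant. With $\theta=1/(4C_1)$, this gives
$N=O(d)$, which proves \eqref{c1}.
\end{proof}

\section{From cocycles to pencils}
\label{sect:pencils}

We turn to the prime $3$. The whole section is devoted to the following
statement.

\begin{prop}
\label{prop:p3}
Every sparse sequence with $p=3$ has a subsequence along which a relation
\eqref{eq:pencil} holds.
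\end{prop}

\subsection{The three color classes}
Let $n_c$ be the number of lines of color $c$, and let $m_c(q)$ be the number
of those through $q$. Every permutation of $\FF_3$ is affine, so we may
relabel the colors at will. Below, $c,c',c''$ denote the three colors in some
order.

At a mixed point, the cocycle condition says that
$m_0\equiv m_1\equiv m_2\pmod 3$. So a mixed point is either a triple point
with one line of each color, or has multiplicity at least $6$. Moreover,
\begin{equation}
\label{eq:cubeonline}
\text{$Q_{c'}/Q_{c''}$ restricts to a cube on every line of color $c$.}
\end{equation}

Let $H$ be a regular line of color $c$, and let $r(H)$ be its number of mixed
triple points. Let $b_i(H)=m_i(q)$ if $H$ has a heavy point $q$, and
$b_i(H)=0$ if it has none. Counting the lines that meet $H$, we find that
\begin{equation}
\label{eq:count}
n_i=r(H)+b_i(H)+o(n)\qquad\text{for $i=c',c''$}.
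\end{equation}

Pass to a subsequence along which $n_c/n\to a_c$, with $a_0\ge a_1\ge a_2$,
and put $g=a_0-a_2$. By Lemma \ref{lem:nondeg}, $a_1>0$.

\begin{lemma}
\label{lem:cases}
We have $a_0=a_1\ge a_2>0$. After passing to a subsequence, and relabeling
the colors if $g=0$, one of the following holds.
\begin{itemize}
\item[(A)] There are two points $q,q'$, at each of which $m_0\gg n$,
$m_0\ge gn-o(n)$, and $m_1-m_2=gn+o(n)$.
\item[(B)] $g=0$, and there is a set of $\gg n$ regular lines of color $0$,
at most $o(n)$ of which pass through any one point.
\item[(C)] $g=0$, and for each $c$ there is a point $q_c$ on almost all lines
of color $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $g>0$. By \eqref{eq:count}, every regular line of color $1$ has a
heavy point, at which $m_0-m_2=gn+o(n)$. Call these points centers. Their
number $j\ge1$ is bounded, and we may take it to be constant.

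Each center $q$ also lies on a regular line of color $0$. Applying
\eqref{eq:count} to both lines, we see that the three numbers $n_i-m_i(q)$
agree up to $o(n)$. If $j=1$, then $n_1-m_1(q)=o(n)$, so almost all lines
pass through $q$. Hence $j\ge2$, by Lemma \ref{lem:nondeg}.

Summing $m_0-m_1$ over the centers gives $j(n_0-n_1)\le n_0-n_1+o(n)$. Thus
$a_0=a_1$, and any two centers $q,q'$ satisfy (A). Finally, $a_2>0$, because
\[
n_2\ge n_0-m_0(q)-o(n)\ge m_0(q')-o(n).
\]

Now suppose $g=0$, and that (C) holds along no subsequence. We may assume
that each point misses $\gg n$ lines of color $0$. Let $q$ be a point on the
largest number of lines of color $0$, and consider the regular lines of color
$0$ that miss $q$. Along a subsequence, either these lines satisfy (B), or
$\gg n$ of them pass through a point $q'$. In the second case, both $q$ and
$q'$ lie on $\gg n$ regular lines of color $0$, and \eqref{eq:count} gives
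(A).
\end{proof}

All three colors occur, so \eqref{eq:cubeonline} implies that
$n_0\equiv n_1\equiv n_2\pmod3$. We also note that
\begin{equation}
\label{eq:twocolors}
\text{no point lies on almost all lines of two different colors.}
\end{equation}
Indeed, applying \eqref{eq:count} to a regular line of one of those colors
through the point, we would find that it lies on almost all lines of the
third color as well. This is excluded by Lemma \ref{lem:nondeg}.

\subsection{Interpolation}
We first treat cases (A) and (B). We may assume that $n_1\ge n_2$,
interchanging colors $1$ and $2$ if necessary when $g=0$.

In case (A), let $\B$ and $\B'$ be the sets of regular lines of color $0$
through $q$ and $q'$, respectively, and let $L$ be an equation of the line
$qq'$. In case (B), let $\B=\B'$ be the given set of lines, and let $L$ be an
equation of any line not in $\A$. In both cases, put
\[
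R=Q_2L^{n_1-n_2}.
\]
This is a form of degree $n_1$, and it is $Q_2$ times a cube.

\begin{lemma}
\label{lem:interp}
There are non-zero forms $A_1,A_2$, of the same degree $o(n)$, such that
$A_1Q_1+A_2R$ vanishes on every regular line of color $0$.
\end{lemma}

\begin{proof}
For a regular line $H$ of color $0$, let $W_H$ be the greatest common divisor
of the binary forms $Q_1|_H$ and $R|_H$. Its roots are mixed points. By
\eqref{eq:count},
\begin{equation}
\label{eq:gcd}
\deg W_H\ge r(H)+\min\{b_1(H),b_2(H)\}\ge n_2-o(n).
\end{equation}
In case (A), if $H\in\B\cup\B'$, then $R|_H$ has order
$b_2(H)+n_1-n_2=b_1(H)+o(n)$ at the heavy point of $H$. Hence, in both cases,
there is an integer $e=o(n)$ such that $\deg W_H\ge n_1-e$ for all
$H\in\B\cup\B'$.

Choose integers $k\to\infty$ with $e=o(k)$ and $k=o(n)$. In case (A), let $V$
be the space of forms of degree $2k$ with multiplicity at least $k$ at both
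$q$ and $q'$, so that $\dim V=(k+1)^2$. In case (B), let $V$ be the space of
all forms of degree $k$, so that $\dim V>k^2/2$.

For $(A_1,A_2)\in V\oplus V$, put $E=A_1Q_1+A_2R$. Given $H\in\B\cup\B'$,
divide $E|_H$ by $W_H$. In case (A), divide further by the $k$-th power of a
linear form vanishing at the heavy point of $H$. The quotient $E_H$ is a
binary form of degree at most $k+e$, which depends linearly on $(A_1,A_2)$.

Say that two lines of color $0$ are \emph{adjacent} if they meet at a point
that is neither mixed nor heavy. If $E$ vanishes on $j$ given lines adjacent
to $H$, then $E$ is divisible by the product of their equations, and so $E_H$
is divisible by a fixed form of degree $j$.

A mixed point on two lines of color $0$ has multiplicity at least $6$. By
regularity, then, each line of $\B$ is adjacent to almost all lines of $\B'$,
and conversely. Any other regular line of color $0$ is adjacent to almost all
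lines of $\B\cup\B'$.

By choosing at random, we find a set $S\subset\B$ of $\lceil3k/2\rceil$ lines
such that $S\times\B'$ contains only $o(kn)$ non-adjacent pairs and, in case
(B), $S\times S$ contains only $o(k^2)$. We count the linear conditions
needed for $E$ to vanish on all lines of $S$. In case (A), there are at most
\[
\abs{S}(k+e+1)=(3/2+o(1))k^2 .
\]
In case (B), impose the conditions one line at a time. If the $i$-th line is
non-adjacent to $j_i$ earlier ones, it adds at most
$\max\{0,k+e+2-i+j_i\}$ conditions. The total is at most
\[
\binom{k+e+2}{2}+\sum_i j_i=(1/2+o(1))k^2 .
\]
In both cases this is less than $2\dim V$. So $E$ vanishes on $S$, for some
$(A_1,A_2)\ne(0,0)$.

Almost all lines of $\B'$ are adjacent to more than $k+e$ lines of $S$, and
so $E$ vanishes on them. Since $k+e=o(n)$, it follows that $E$ vanishes on
all lines of $\B$, and then on all lines of $\B'$.

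Let $H$ be any other regular line of color $0$. By \eqref{eq:gcd}, the form
$E|_H/W_H$ has degree at most $gn+o(n)$. It has at least
$\abs{\B\cup\B'}-o(n)$ zeros, counted with multiplicity. This number is
$\gg n$, and is also at least $2gn-o(n)$. Hence $E|_H=0$.

Finally, if one of $A_1,A_2$ were zero, the other would vanish on $\gg n$
lines, and so would be zero too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p3} in cases (A) and (B)]
On almost all lines of color $0$ we have $A_2/A_1=-Q_1/R$, which is a
non-zero cube, by \eqref{eq:cubeonline}. There are $\gg n$ such lines, and
they are not concurrent. By Lemma \ref{lem:cube}, $A_2/A_1=(U_2/U_1)^3$, for
some forms $U_1,U_2$ of degree $o(n)$. Put
\[
E'=Q_1U_1^3+RU_2^3 .
\]
This form is non-zero, since $Q_1/R$ is not a cube. It vanishes on almost all
lines of color $0$, and has degree $n_1+o(n)=n_0+o(n)$. Thus the zeros and
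poles of $E'/Q_0$ have total degree $o(n)$.

On almost all lines of color $1$, the function $E'/Q_0$ restricts to the
non-zero cube $RU_2^3/Q_0$. On almost all lines of color $2$, it restricts to
the non-zero cube $Q_1U_1^3/Q_0$. By \eqref{eq:twocolors}, these lines are
not concurrent. So Lemma \ref{lem:cube} shows that $E'/Q_0$ is a cube. Its
poles are at most simple, hence it has none. Therefore $E'=-Q_0G_0^3$ for
some form $G_0$, which gives \eqref{eq:pencil}.
\end{proof}

\subsection{The monomial case}
In the remaining case, we identify the arrangement.

\begin{proof}[Proof of Proposition \ref{prop:p3} in case (C)]
By \eqref{eq:twocolors}, the points $q_0,q_1,q_2$ are distinct. Leave out the
lines that join two of them. The other lines through each $q_c$ are then
parametrized by a group, in such a way that three lines, one from each
pencil, are concurrent exactly when the product of their parameters is the
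identity. This group is $\C^*$ if the $q_c$ are not collinear, and $\C$ if
they are. We write it multiplicatively.

Let $X_c$ be the set of parameters of the regular lines of color $c$ through
$q_c$, so that $\abs{X_c}=n/3+o(n)$. By \eqref{eq:count}, each of these lines
has $n/3-o(n)$ mixed triple points. Hence, for every $x\in X_0$, the sets
$xX_1$ and $X_2^{-1}$ differ by $o(n)$ elements.

Fix $x_0\in X_0$ and put $Y=x_0^{-1}X_0$. Then
$\abs{yX_1\setminus X_1}=o(n)$, for all $y\in Y$. Consider the finite set
\[
\Gamma=\{u:\ \abs{uX_1\setminus X_1}\le\abs{X_1}/4\}.
\]
Since $\sum_u\abs{uX_1\cap X_1}=\abs{X_1}^2$, every $u\in\Gamma$ satisfies
\[
\abs{Y\cup uY}\le(4/3+o(1))\abs{X_1}<2\abs{Y}.
\]
Thus $u\in YY^{-1}$, and so $\abs{uX_1\setminus X_1}=o(n)$. It follows that
$\Gamma$ is a subgroup containing $Y$, of order $m=n/3+o(n)$. In particular,
the ambient group is $\C^*$, and $\Gamma$ consists of the $m$-th roots of
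unity.

By averaging, $X_1$ differs from a coset of $\Gamma$ by $o(n)$ elements. The
same then holds for $X_2$, and the product of the three cosets is $\Gamma$.
So we may choose coordinates $z_0,z_1,z_2$, with $q_c$ the $c$-th coordinate
point, such that the lines of color $c$ differ by $o(n)$ lines from the
factors of $P_c$, where
\[
P_0=z_1^m-z_2^m,\qquad P_1=z_2^m-z_0^m,\qquad P_2=z_0^m-z_1^m .
\]

Put $\psi_c=Q_c/P_c$. Since $P_0+P_1+P_2=0$, it follows from
\eqref{eq:cubeonline} that $\psi_{c'}/\psi_{c''}$ is a cube on almost all
lines of color $c$. By Lemma \ref{lem:cube}, the orders of $\psi_{c'}$ and
$\psi_{c''}$ along an irreducible curve $Z$ are congruent modulo $3$, unless
$Z$ is a line through $q_c$.

If $Z$ is not a coordinate line, all three orders are therefore congruent.
They lie in $\{-1,0,1\}$ and at least one of them is zero, so all are zero.
Along the line $z_c=0$, the orders of $Q_{c'}$ and $Q_{c''}$ are congruent,
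and hence both are zero. Thus, up to scalars, $Q_c=z_c^{k_c}P_c$, with
$k_c\in\{0,1\}$. The $k_c$ are equal, because the $n_c$ are congruent
modulo $3$.

If $k_c=0$, the identity $\sum P_c=0$ is the required relation. If $k_c=1$,
the color counts at $q_0$ are $(m,1,1)$, and so $m\equiv1\pmod3$. The
required relation is then $\sum z_c^mP_c=0$.
\end{proof}

\section{From pencils to the Milnor fibration}
\label{sect:milnor}

It remains to turn the relations \eqref{eq:pencil} into twisted cohomology
classes, and to assemble the proofs of the main results.

\subsection{Lifting cocycles}
Let $U\subset\CP^2$ be the complement of $\A$, and let $\pi=\pi_1(U)$. When
$3\mid n$, there is a character $\rho$ of $\pi$ that sends every meridian to
$\omega=e^{2\pi i/3}$, and $e_3(\A)=\dim H^1(\pi,\C_\rho)$; see \cite{CS}.

\begin{prop}
\label{prop:lift}
If every non-constant $\FF_3$-cocycle on $\A$ admits a relation
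\eqref{eq:pencil}, then $e_3(\A)=\beta_3(\A)$.
\end{prop}

\begin{proof}
By \eqref{eq:modular}, we may assume $\beta_3>0$, and we need only show that
$e_3\ge\beta_3$. Comparing degrees in \eqref{eq:pencil} shows that $3\mid n$.

Let $\mathcal O=\Z[\omega]$, and let $Z^1$ be the $\mathcal O$-module of
crossed homomorphisms $\pi\to\mathcal O_\rho$. This module is free, of rank
$e_3+1$. Reduction modulo $\omega-1$, followed by evaluation on meridians,
gives a map $Z^1\to\FF_3^{\A}$ whose image has dimension at most $e_3+1$. The
element $(\rho-1)/(\omega-1)$ maps to the constant function $1$. It is
therefore enough to show that each non-constant cocycle $\tau$ is in the
image.

Write $F_c=Q_cG_c^3$ for the terms of its relation. Along any irreducible
curve, the least of the orders of the $F_c$ is attained twice, and so is
divisible by $3$. After cancelling a cube, we may assume that the $F_c$ are
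pairwise coprime. The pencil that they span defines a regular map
\[
U'=U\setminus\{G_0G_1G_2=0\}\longrightarrow
\CP^1\setminus\{\text{three points}\}.
\]

The fundamental group of the target is generated by loops $\gamma_c$ around
the three points, subject to $\gamma_0\gamma_1\gamma_2=1$. Let $\gamma_c$ act
on $\mathcal O$ by $z\mapsto\omega z+u_c$, where
$(u_0,u_1,u_2)=(0,1,-\omega^2)$. The relation is respected, since
$u_0+\omega u_1+\omega^2u_2=0$. Each $\gamma_c$ acts with order $3$, and
$u_c\equiv c$ modulo $\omega-1$.

A meridian around a component of $F_c$ of multiplicity $j$ maps to a
conjugate of $\gamma_c^j$. For components not in $\A$ we have $3\mid j$, so
the affine action of $\pi_1(U')$ descends to $\pi$. For lines of $\A$ we have
$j\equiv1\pmod3$. Thus the linear part of the action is $\rho$, and its
translation part is an element of $Z^1$ that maps to $\tau$.
\end{proof}

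\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pencil}]
Fix $B$, and take any sequence of arrangements of non-concurrent lines with
$n\to\infty$ and $\hgt(\A)\le B$. Each has the same poset $L_{\le2}$ as an
arrangement over $\Qb$ of average height at most $B+1$. Applying Theorem
\ref{thm:five} in the dual plane, we see that $\A$ has $o(n^2)$ points of
multiplicity at least $5$.

If Theorem \ref{thm:main}\eqref{m1} failed for arbitrarily large $n$, we
would obtain a sparse sequence with $p\ge5$, contrary to Proposition
\ref{prop:p5}. If Theorem \ref{thm:pencil} failed for arbitrarily large $n$,
we would obtain a sparse sequence with $p=3$ and no relation
\eqref{eq:pencil}, contrary to Proposition \ref{prop:p3}. Hence both
statements hold for all $n\ge n_0(B)$, for a suitable $n_0(B)$.

Part \eqref{m2} follows from part \eqref{m1} and \eqref{eq:modular} when
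$d=5$, and from \eqref{eq:xyz} when $d\ge6$. Part \eqref{m3} follows from
Theorem \ref{thm:pencil} and Proposition \ref{prop:lift}. Finally, if $n$ is
odd, then $e_2=e_4=0$, and part \eqref{m4} follows from parts \eqref{m2} and
\eqref{m3}.
\end{proof}

\end{document}
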